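\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\Re{\mathop{\mathrm{Re}}}
\def\Im{\mathop{\mathrm{Im}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}_\Omega}
\newcommand{\uF}{u_{\mathrm F}}
\newcommand{\uM}{u_{\mathrm M}}
\newcommand{\uV}{u_{\mathrm V}}

\title{The stability boundary of planar vegetation stripes\\ under water diffusion and downslope flow}
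\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a dryland model of Klausmeier type in which water flows downhill at speed $S$ and diffuses at rate $D$. For $D=0$ and large $S$, Bastiaansen, Carter and Doelman proved that its planar stripes, gaps and fronts are spectrally stable in two dimensions, and asked where stability is lost as $D$ grows. We show that each of these patterns has a single threshold $D_*(S)=d_*S^{3/2}+\cO(S)$, with an explicit constant $d_*$, and is spectrally stable if and only if $D\le D_*(S)$. For fronts, this proves a scaling which Carter obtained by a formal long-wave expansion. For an open set of stripes the long-wave criterion gives the wrong boundary, because the downhill edge destabilizes first, at a nonzero wavenumber. Our construction of the waves and our proof of their one-dimensional stability apply at every ratio $D/S^2\in[0,\infty]$ at which the singular pattern exists.
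\end{abstract}

\section{Introduction}

On hillsides in semi-arid regions, vegetation often grows in bands along the contour lines, while on level ground it breaks up into spots and labyrinths. Models attribute the difference to the transport of water. Diffusion lets a protruding part of a band draw water away from its neighbors, and downhill flow weakens this competition~\cite{Siero}. We determine where the two effects balance in the modified Klausmeier model~\cite{Kl,BCD}
\begin{equation}\label{eq:model}
\begin{cases}
U_t=D\Delta U+SU_x+a-U-UV^2,\\
V_t=\Delta V+f(U,V),
\end{cases}
\qquad f(u,v)=-mv+(1-bv)uv^2,
\end{equation}
posed for $(x,y)\in\R^2$. Here $U$ is water, $V$ is biomass, and $x$ increases uphill. The rainfall $a$, the mortality $m$ and the inverse carrying capacity $b$ are fixed and positive. We assume $S,D\ge0$ and that at least one of them is large, and we write
\begin{equation}\label{eq:scaling}
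\eps=\frac1{\max\{S,\sqrt D\}},\qquad (r,s)=(\eps^2D,\eps S)\in\Gamma:=\{r,s\ge0:\max\{r,s\}=1\}.
\end{equation}
The arc $\Gamma$ runs from pure advection at $(0,1)$ to flat terrain at $(1,0)$.

For $D=0$, Bastiaansen, Carter and Doelman~\cite{BCD} constructed traveling stripes, gaps and fronts, and proved that all of them are spectrally stable in two dimensions. They expected this to persist for $D\ll1/S$. They also raised two questions~\cite[\S8]{BCD}: which relation between $D$ and $S$ marks the loss of stability, and whether stripes exist between the advective and the diffusive regime. In the diffusive regime, transverse instability of planar interfaces was proved for activator-inhibitor systems in~\cite{TN,Tan}. Long-wave criteria for it were derived in~\cite{CDLOR} and applied to~\eqref{eq:model} with $S=0$ in~\cite{BCDL}.

The closest work to ours is that of Carter~\cite{Car}, which treats fronts in a class of systems containing~\eqref{eq:model}, for all ratios of advection to diffusion. Assuming one-dimensional stability, he expands the translational eigenvalue in the transverse wavenumber. By formal asymptotics he finds that the quadratic coefficient changes sign when $D^2/S^3$ reaches a certain constant. The exponent $3/2$, and the long-wave criterion for fronts, are therefore due to~\cite{Car}. That analysis does not address other wavenumbers, or patterns with two interfaces.

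Our main result, Theorem~\ref{thm:main}, covers every pattern and every value of $(a,b,m)$ in the stability theorems of~\cite{BCD}. It states that, for small $\eps$,
\[
\text{the pattern is spectrally stable in two dimensions}\quad\Longleftrightarrow\quad D\le D_*(S)=d_*S^{3/2}+\cO(S).
\]
There is no undecided window around $D_*(S)$. Each edge of the pattern has its own explicit dispersion relation, and $d_*$ is set by the edge that fails first. For gaps and narrow stripes this is the uphill edge, and the long-wave criterion gives the correct constant. For stripes near the upper end of their rainfall range it is the downhill edge, whose instability the long-wave expansion does not detect (Proposition~\ref{prop:edge}). The second question of~\cite{BCD} is answered by Theorems~\ref{thm:exist} and~\ref{thm:1d}. In particular, for an open set of parameters one family of stripes extends from $D=0$ to $S=0$ and is stable in one dimension throughout.

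The slow-fast structure of the traveling wave equation changes several times along $\Gamma$. To avoid separate cases, we replace the water equation by convolution with its Green's function, which obeys uniform bounds on $\Gamma$. We then reduce the eigenvalue problem to a matrix with one row per edge. This reduction is in the spirit of the SLEP method~\cite{NF,TN}, and we carry it out with bordered operators~\cite{SZ}. Near the threshold, an exponential weight shows that the downhill edge has almost no influence on the uphill edge. Analyticity in $D$ then shows that stability is lost exactly once.

In \S\ref{sec:sing} we construct the singular patterns and state the existence theorem, which is proved in \S\ref{sec:pers}. The stability theorems are stated in \S\ref{sec:stab} and proved in \S\ref{sec:proof}. We close with a discussion in \S\ref{sec:disc}. Throughout, $\|\cdot\|$ is the supremum norm, $\langle F_1,F_2\rangle=\int_\R F_1F_2$, and $C$ denotes constants independent of $\eps$.

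\section{Slow-fast analysis and singular patterns}\label{sec:sing}

\subsection{Layer fronts}

We recall the layer problem from~\cite[\S2]{BCD}. For $u>\uF:=4bm$, put
\begin{equation}\label{eq:functions}
v_+(u)=\frac{1+\sqrt{1-\uF/u}}{2b},\qquad g(u)=uv_+(u)^2,\qquad c_*(u)=\frac{3\sqrt{u-\uF}-\sqrt u}{2\sqrt{2b}},\qquad K(u)=g(u)c_*'(u).
\end{equation}
The function $f(u,\cdot)$ is bistable. At $v=0$ we have $f_u=0$ and $f_v=-m$, and at $v=v_+(u)$ we have $f_u>0>f_v$. There is a decreasing solution $\phi(\cdot\,;u)$ of
\begin{equation}\label{eq:layer}
\phi''+c_*(u)\phi'+f(u,\phi)=0,\qquad \phi(-\infty)=v_+(u),\quad\phi(0)=\frac1{4b},\quad\phi(\infty)=0,
\end{equation}
which is smooth in $u$ and converges exponentially. Thus $c_*(u)$ is the speed at which vegetation invades bare soil, and $g(u)$ is its water uptake. Both have positive derivative, and $c_*$ vanishes at $\uM:=9bm/2$. When $a/m>4b+1/b$, the equation $u+g(u)=a$ has a unique root $\uV>\uF$, the water level of the vegetated steady state.

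\subsection{Slow flow}

In the slow variable $X=\eps(x-ct)$, water is governed by $\cP=-r\partial_X^2-s\partial_X+1$. For a constant $q>-1$, the inverse of $\cP+q$ on $L^\infty$ is convolution with a nonnegative, piecewise exponential kernel of mass $1/(1+q)$; see~\eqref{eq:kernel}. This kernel is positive for $X<0$. It is bounded, of bounded variation and exponentially decaying, uniformly on $\Gamma$, and it depends continuously on $(r,s)$ in $L^1$.

For a bounded complex function $q$ with $\Re q\ge-\frac12$, and large $t$, we expand
\[
(\cP+q)^{-1}=\sum_{k\ge0}\big[(\cP+t)^{-1}(t-q)\big]^k(\cP+t)^{-1}.
\]
Since $|t-q|\le t+\frac12+\cO(1/t)$, the series converges. Comparing terms and letting $t\to\infty$, we find that the Green's function $\cG^q(X,X')$ of $\cP+q$ satisfies
\begin{equation}\label{eq:dom}
|\cG^q|\le\cG^{-1/2},\qquad\text{and}\qquad \cG^q\ge\cG^{\|q\|}\ \text{ if } q\ge0.
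\end{equation}

\subsection{Singular patterns}

The \emph{type} of a pattern is given by its vegetated set $\Omega$. This is $(-\infty,0)$ or $(0,\infty)$ for the two kinds of front, $(-L,0)$ for a stripe, and $\R\setminus[-L,0]$ for a gap. For fronts and gaps we always assume $a/m>4b+1/b$. The set $\Omega$ has $N\in\{1,2\}$ edges: the uphill edge $X_1=0$ and, if $N=2$, the downhill edge $X_2=-L$. Statements involving the index $2$ are to be omitted when $N=1$. Let $n_j=\pm1$ be the outward normal of $\Omega$ at $X_j$.

A \emph{singular pattern} consists of such a set $\Omega$, a speed $c_0$ and a bounded function $W$ with $\inf W>\uF$, such that
\begin{equation}\label{eq:sing}
\cP W+\one g(W)=a,\qquad c_0=n_jc_*(u_j),\quad u_j:=W(X_j),\quad 1\le j\le N.
\end{equation}
For a given type, let $I\subset\Gamma$ be the set of $(r,s)$ for which a singular pattern exists.

\begin{Proposition}\label{prop:sing}
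The set $I$ is open in $\Gamma$. For $(r,s)\in I$, the singular pattern is unique and depends continuously on $(r,s)$. We have $I=\Gamma$ for all fronts, for stripes with $a-\uM>0$ small, and for gaps with $\uM-\uV>0$ small. Moreover, $(0,1)\in I$ exactly in the following cases, with the following edge values.
\begin{enumerate}[(i)]
\item Fronts: $u_1=a$ if the desert lies uphill, and $u_1=\uV$ otherwise.
\item Stripes: $u_1=a>\uM$, and $c_*(u_2)=-c_*(a)$ has a solution $u_2>\uF$ with $u_2+g(u_2)>a$.
\item Gaps: $u_1=\uV<\uM$, and the solution of $c_*(u_2)=-c_*(\uV)$ satisfies $u_2<a$.
\end{enumerate}
\end{Proposition}

Conditions (i)--(iii) are those which define the parameter ranges in the existence and stability theorems of~\cite[\S2.5 and \S4.4]{BCD}.

\begin{proof}
Replace $g(u)$ by $g(\max\{u,\underline u\})$, with $\underline u>\uF$ as close to $\uF$ as needed. For large $t$, the map $W\mapsto(\cP+t)^{-1}(a+tW-\one g(W))$ is then a contraction. So the first equation in~\eqref{eq:sing} has a unique bounded solution, which depends continuously on $(a,L,r,s)$ in $L^\infty$ and is uniformly Lipschitz.

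The difference of the solutions for two sets $\Omega$ solves a linear equation with a potential $q\ge0$. By~\eqref{eq:dom}, enlarging $\Omega$ lowers $W$, and lowers it strictly at $X$ if an interval to the right of $X$ is added. In particular $W\le a$, and $W\ge\uV$ whenever $\uV$ exists. The same comparison shows that $W$ converges to $a$ or $\uV$ at each end. This settles the case of fronts.

For $N=2$, the speed condition reads $H(L):=c_*(u_1)+c_*(u_2)=0$. For gaps, $H$ is continuous and strictly increasing on $(0,\infty)$, with $H(0+)=2c_*(\uV)$. For stripes, the widths with $\inf W>\uF$ form an interval $(0,L_{\mathrm F})$, on which $H$ is continuous and strictly decreasing, with $H(0+)=2c_*(a)$. This gives uniqueness, openness and continuity.

If $a=\uM$, a small fixed width $L_0$ has $L_0<L_{\mathrm F}$ and $H(L_0)<0$ on all of $\Gamma$. By compactness this persists for slightly larger $a$, where $H(0+)>0$. Hence $I=\Gamma$. The argument for gaps is the same, starting from $\uV=\uM$.

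Finally, at $(0,1)$ the equation is $W'=W-a+\one g(W)$. Boundedness forces $W$ to equal the steady state on $X>0$, which determines $u_1$ and hence $u_2$. Conditions (ii) and (iii) say precisely that the flow between the edges leads from $u_2$ to $u_1$ in finite positive time.
\end{proof}

With the edge values in (i)--(iii), we define
\begin{equation}\label{eq:theta}
K_j=K(u_j),\qquad\theta_1=1,\qquad
\theta_2=\frac{a-u_2}{g(u_2)}\ \text{ for stripes},\qquad \theta_2=1-\frac{a-u_2}{g(u_2)}\ \text{ for gaps}.
\end{equation}
In both cases $0<\theta_2<1$. For general $(r,s)\in I$, let $q_0=\one g'(W)$ and
\[
m_{ij}=c_*'(u_i)\,g(u_j)\,\cG^{q_0}(X_i,X_j)\quad(i\ne j),\qquad Y=(\cP+q_0)^{-1}(2rW''+sW').
\]
The number $m_{ij}$ measures the influence of edge $j$ on edge $i$, and $Y$ is the response of the water to a dilation.

\begin{Lemma}\label{lem:sing}
The following hold uniformly on compact subsets of $I$.
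\begin{enumerate}[(i)]
\item $m_{12}\ge0$ and $m_{21}\ge1/C$. At $(r,s)=(0,1)$, $m_{12}=0$ and $m_{21}=K_2(1-\theta_2)$.
\item $Y$ is bounded and Lipschitz. If $N=2$, then $n_1c_*'(u_1)Y(X_1)=Lm_{12}$ and $n_2c_*'(u_2)Y(X_2)=-Lm_{21}$.
\item If $r>0$, then $n_NW'(X_N)\ge1/C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The inequalities in (i) follow from~\eqref{eq:dom}. At $(0,1)$ we have $\cG^{q_0}(X_1,X_2)=0$ and
\[
\cG^{q_0}(X_2,X_1)=\exp\Big(-\int_{X_2}^{X_1}(1+q_0)\Big)=\frac{W'(X_2+)}{W'(X_1-)}=\frac{(1-\theta_2)g(u_2)}{g(u_1)}.
\]

For (ii), $rW''$ and $W'$ are bounded, so $Y$ is bounded and Lipschitz. Differentiating~\eqref{eq:sing} gives $W'=\sum_jY_j$, where $Y_j=n_jg(u_j)\cG^{q_0}(\cdot,X_j)$. Since $(\cP+q_0)[(X-X_j)Y_j]=-2rY_j'-sY_j$, we obtain $Y=-\sum_j(X-X_j)Y_j$. Now evaluate at the edges and use $n_1n_2=-1$.

For (iii), let $w=n_N(W-W(-\infty))$. By the comparison above, $w\ge0$ and $w(X_N)>0$, and by continuity $w(X_N)\ge1/C$. On $X<X_N$ we have $\cP w\le0<\cP e^{X/2}$. The maximum principle gives $w\le w(X_N)e^{(X-X_N)/2}$ there, so $w'(X_N)\ge w(X_N)/2$.
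\end{proof}

\subsection{Main existence result}

We look for waves $(U,V)=(u,v)(\xi)$ with $\xi=\sigma(x-ct)$. The unknown factor $\sigma$ lets us fix the edges at $\xi_j=X_j/\eps$; for fronts we set $\sigma=1$. The traveling wave equation is
\begin{equation}\label{eq:tw}
\sigma^2Du''+\sigma(S+c)u'+a-u-uv^2=0,\qquad \sigma^2v''+\sigma cv'+f(u,v)=0,\qquad v(\xi_j)=\frac1{4b}.
\end{equation}
Let $u_0(\xi)=W(\eps\xi)$, and let $\tilde u_0$ be its convolution with a fixed mollifier. Then $\tilde u_0-u_0$, $\tilde u_0'$ and $\tilde u_0''$ are $\cO(\eps)$. Put
\[
v_0(\xi)=\sum_j\chi_j(\xi)\,\phi\big(n_j(\xi-\xi_j);\tilde u_0(\xi)\big),
\]
where $\{\chi_j\}$ is a smooth partition of unity with $\chi_j(\xi_j)=1$, which switches over a unit interval midway between the edges.

\begin{Theorem}[Existence for all ratios of diffusion to advection]\label{thm:exist}
Fix $a,b,m$, a type, and a compact set $J\subset I$. There is $\eps_0>0$ such that, whenever $\eps<\eps_0$ and $(r,s)\in J$, equation~\eqref{eq:tw} has a solution with $u,v>0$ and
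\[
\|u-u_0\|+\|v-v_0\|_{W^{2,\infty}}+|c-c_0|+|\sigma-1|\le C\eps.
\]
It is unique in a neighborhood of $(u_0,v_0,c_0,1)$ whose radius is independent of $\eps$. It converges exponentially to the same steady states as the singular pattern.
\end{Theorem}

\section{Persistence of the patterns for $0<\eps\ll1$}\label{sec:pers}

The linear estimates of this section serve both the existence and the stability problem.

\subsection{Setup}

Fix a \emph{base point} $(r_0,s_0)\in J$. All objects from \S\ref{sec:sing} now refer to the base point, and all constants are uniform in it. Functions of $X$ are evaluated at $X=\eps\xi$. For use in \S\ref{sec:crit}, we allow $(r,s)$ to differ from the base point, and we allow $r,u,v,c,\sigma$ to be complex. We call a tuple $(r,s,u,v,c,\sigma)$ \emph{$\rho$-close} if $r=0$ or $|\arg r|\le\vartheta$, and
\[
\eps+|r-r_0|+|s-s_0|+\|u-u_0\|+\|v-v_0\|_{W^{2,\infty}}+|c-c_0|+|\sigma-1|\le\rho.
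\]
Unless stated otherwise, $f_u$ and $f_v$ are evaluated at $(u,v)$. We put
\[
A=\sigma^2\partial_\xi^2+\sigma c\partial_\xi+f_v,\qquad P_z=-\hat r\eps^{-2}\partial_\xi^2-\hat s\eps^{-1}\partial_\xi+1+z,\qquad\hat r=\sigma^2r,\quad\hat s=\sigma(s+\eps c).
\]

Let $\phi_j(\xi)=\phi(n_j(\xi-\xi_j);u_j)$ and $A_j=\partial_\xi^2+c_0\partial_\xi+f_v(u_j,\phi_j)$. By Sturm--Liouville theory, there is $\delta\in(0,\frac14)$ such that the spectrum of $A_j$ in $\Re\mu\ge-3\delta$ is the simple eigenvalue $0$, with eigenfunction $\phi_j'$. We also take $\delta$ so small that $f_v\le-3\delta$ at all the states $(W,\one v_+(W))$. The adjoint eigenfunction $\psi_j$ is the multiple of $e^{c_0\xi}\phi_j'$ with $\langle\psi_j,\phi_j'\rangle=1$. We have
\begin{equation}\label{eq:ident}
\langle\psi_j,f_u(u_j,\phi_j)\rangle=-n_jc_*'(u_j),\qquad\int_\R2u_j\phi_j\phi_j'=-n_jg(u_j),\qquad\langle\psi_j,2\phi_j''+c_0\phi_j'\rangle=0.
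\end{equation}
The first identity follows by differentiating~\eqref{eq:layer} in $u$. In the other two the integrand is an exact derivative.

The spectral parameters will range over
\[
\cD=\{\mu:\Re\mu\ge-2\delta,\ |\mu|\le2R\},\qquad Z=\{z:\Re z\ge-\tfrac12,\ |\Im z|\le2R\}.
\]
Here $R$ is a large constant, fixed in \S\ref{sec:red}, which depends only on bounds for $u,v,c$. After $R$ we choose a small rate $\gamma>0$, then $\vartheta>0$, and then a small upper bound for $\rho$. In particular, $3\gamma$ is less than the decay rates of the layer fronts and of the $\psi_j$. With $\omega_j=e^{\gamma|\xi-\xi_j|}$ and $E=\sum_j1/\omega_j$, every $\rho$-close tuple satisfies
\begin{equation}\label{eq:approx}
\begin{gathered}
(u,v)=(W,\one v_+(W))+\cO(\rho+E),\qquad (u,v)=(u_j,\phi_j)+\cO\big(\rho(1+|\xi-\xi_j|)\big),\\
(v',v'')=\sum_j(\phi_j',\phi_j'')+\cO(\rho).
\end{gathered}
\end{equation}

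The inverse of $P_z$ is convolution with
\begin{equation}\label{eq:kernel}
G_z(\xi)=\frac\eps\Delta e^{-\eps\nu_\pm|\xi|}\quad(\pm\xi>0),\qquad\Delta=\sqrt{\hat s^2+4\hat r(1+z)},\quad\nu_+=\frac{\Delta+\hat s}{2\hat r},\quad\nu_-=\frac{2(1+z)}{\Delta+\hat s}.
\end{equation}
If $r=0$, then $G_z=0$ for $\xi>0$. We use the same letter for a kernel and its operator. We write $G=G_0$, and $G_z^0$ for the kernel with $(\hat r,\hat s)=(r_0,s_0)$.

For $\hat r,\hat s\ge0$ we have $|\arg\nu_\pm|\le|\arg(1+z)|$, which stays away from $\pi/2$ on $Z$. Complex parameters change these arguments by $\cO(\vartheta+\rho)$. Hence $|\nu_\pm|\le C\Re\nu_\pm$, and for $z\in Z$
\begin{equation}\label{eq:G}
|\Delta|^2\ge\frac{1+|r||1+z|}C,\qquad\|G_z\|+\operatorname{Var}G_z\le\frac{C\eps}{|\Delta|},\qquad\|G_z\|_{L^1}\le\frac C{|1+z|}.
\end{equation}
For bounded $z$, the numbers $\Delta$, $\nu_-$ and $1/\nu_+$ are Lipschitz in $(\hat r,\hat s)$. The map $t\mapsto e^{-X/t}\in L^1(0,\infty)$ is Lipschitz on any sector $|\arg t|\le\vartheta'<\pi/2$, including its vertex. So $G_z$ is Lipschitz in $(\hat r,\hat s)$ as an element of $L^1$, even at $r=0$. In particular,
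\begin{equation}\label{eq:GG}
\|G_z-G_z^0\|_{L^1}\le C\rho\qquad\text{for bounded }z\in Z.
\end{equation}

\subsection{The vegetation equation}

A \emph{weight} is a positive function $\omega$ such that $\log\omega$ is Lipschitz with constant $\gamma$. We write $\|F\|_\omega=\|\omega F\|$.

\begin{Lemma}\label{lem:fast}
For a $\rho$-close tuple, $\mu\in\cD$ and any weight $\omega$, the problem
\begin{equation}\label{eq:fast}
(\mu-A)\bar v=F+\sum_j\alpha_j\phi_j',\qquad\langle\psi_j,\bar v\rangle=h_j
\end{equation}
has a unique solution $(\bar v,\alpha)$ in the weighted space, and
\begin{equation}\label{eq:fastbound}
\sum_{k=0}^2\|\partial_\xi^k\bar v\|_\omega+\sum_j\omega(\xi_j)|\alpha_j|\le C\Big(\|F\|_\omega+\sum_j\omega(\xi_j)|h_j|\Big).
\end{equation}
The solution is analytic in $\mu$ and does not depend on $\omega$. Write it as $\bar v=TF+\sum_jh_j\Phi_j$, $\alpha=-\Psi F+\cN h$. Then
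\begin{equation}\label{eq:fastexp}
\|\Phi_j-\phi_j'\|_{\omega_j}\le C\rho,\quad|\Psi_jF-\langle\psi_j,F\rangle|\le C\rho\|F\|_{1/\omega_j},\quad\cN=\mu\,\mathrm{Id}+\cO(\rho),\quad|\cN_{ij}|\le Ce^{-\gamma L/\eps}\ \ (i\ne j).
\end{equation}
\end{Lemma}

\begin{proof}
First let $\omega=1$ and $(u,v,c,\sigma)=(u_0,v_0,c_0,1)$. The problem is Fredholm of index zero, because $\Re(\mu-f_v)>0$ at both ends. So it suffices to prove the estimate. If it fails, there are solutions with $\eps\to0$, $(F,h)\to0$ and $\|\bar v\|+|\alpha|=1$. We may assume that $\mu$ and the base point converge.

Centered at $\xi_j$, a subsequence converges locally to a bounded solution of $(\mu-A_j)\bar v=\alpha_j\phi_j'$ with $\langle\psi_j,\bar v\rangle=0$. Pairing with $\psi_j$ gives $\alpha_j=0$, and then $\bar v=0$ by the choice of $\delta$. Hence $|\bar v|\ge\frac12$ at points whose distance from the edges tends to infinity. Centered at these points, a subsequence converges to a nonzero bounded solution of $\bar v''+c_0\bar v'=\zeta\bar v$, where $\zeta$ is constant and $\Re\zeta\ge\delta$. No such solution exists.

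A general weight is comparable to one for which the first two derivatives of $\log\omega$ are $\cO(\gamma)$. Using the unknowns $\omega\bar v$ and $\omega(\xi_j)\alpha_j$, and passing to a $\rho$-close tuple, changes the bordered operator by $\cO(\gamma+\rho)$. This proves solvability and~\eqref{eq:fastbound}. The minimum of two weights is a weight, so the solution does not depend on $\omega$.

The pair $\bar v=\phi_j'$, $\alpha_i=\mu\delta_{ij}$ solves~\eqref{eq:fast} with $F=(A_j-A)\phi_j'$ and $h_i=\delta_{ij}+\cO(e^{-2\gamma L/\eps})$. By~\eqref{eq:approx}, $\|F\|_{\omega_j}\le C\rho$. So~\eqref{eq:fastbound} with $\omega=\omega_j$ gives the claims about $\Phi_j$ and $\cN$. For the claim about $\Psi_j$, take $h=0$, pair~\eqref{eq:fast} with $\psi_j$, and use~\eqref{eq:approx} and~\eqref{eq:fastbound} with $\omega=1/\omega_j$.
\end{proof}

\subsection{The water equation}

Eliminating $\bar v$ produces the operator $Qw=v^2w+2uv\,T(f_uw)$ in the water equation. It depends on $\mu$ and is bounded in every weighted norm. It is not small, but on slowly varying functions it acts like a potential with nonnegative real part.

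\begin{Lemma}\label{lem:slow}
For a $\rho$-close tuple and $(\mu,z)\in\cD\times Z$, the operator $1+G_zQ$ is invertible on $L^\infty$, with uniformly bounded inverse. For $\mu=z=0$ we have $(1+GQ)Y=(1+G^0_0q_0)Y+\cO(\rho)$.
\end{Lemma}

\begin{proof}
For large $|z|$, a Neumann series converges by~\eqref{eq:G}. So let $z$ be bounded. Let $q_\mu$ be the value of
\[
v^2+\frac{2uvf_u}{\mu-f_v}\qquad\text{at }(u,v)=(W,\one v_+(W)).
\]
Then $\Re q_\mu\ge0$, and for $\mu=0$ this is the function $q_0=\one g'(W)$ defined earlier. We claim that, for Lipschitz $w$ and every $\xi_*$,
\begin{equation}\label{eq:freeze}
|(Q-q_\mu)w|(\xi_*)\le C\big(\|w'\|+(\rho+E(\xi_*))\|w\|\big).
\end{equation}

Let $\bar v_*$ be the constant $w(\xi_*)f_u/(\mu-f_v)$, with coefficients frozen at the state $(W,\one v_+(W))(\eps\xi_*)$. Then $T(f_uw)-\bar v_*$ solves~\eqref{eq:fast} with $F=f_uw-(\mu-f_v)\bar v_*$ and $h=\cO(\|w\|)$. We use the weight $\omega=e^{-\gamma|\xi-\xi_*|}$, for which $\omega E\le E(\xi_*)$ and $\omega(\xi_j)\le E(\xi_*)$. If an edge lies between $\xi$ and $\xi_*$, then $\omega(\xi)\le E(\xi_*)$. Otherwise, by~\eqref{eq:approx}, the coefficients at $\xi$ differ from the frozen ones by $\cO(\rho+\eps|\xi-\xi_*|+E(\xi))$. So the right side of~\eqref{eq:fastbound} is bounded by that of~\eqref{eq:freeze}. Evaluating at $\xi_*$ proves the claim.

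Let $\tilde G$ be the operator $(\cP+z+q_\mu)^{-1}$, written in the variable $\xi$. By~\eqref{eq:dom} it is bounded and its kernel is $\cO(\eps)$, so $\tilde G$ maps functions of size $\cO(E)$ to functions of size $\cO(\eps)$. Since $\tilde G=G_z^0(1-q_\mu\tilde G)$, we also have $\|(\tilde GF)'\|\le C\eps\|F\|$. The bounded operator $B_0=\tilde G(Q-q_\mu)$ therefore satisfies
\[
\|(B_0w)'\|\le C\eps\|w\|,\qquad\|B_0w\|\le C(\|w'\|+\rho\|w\|),
\]
and so $\|B_0^2\|\le C\rho$. Now $1+G_z^0q_\mu$ has the inverse $1-\tilde Gq_\mu$, and
\begin{equation}\label{eq:factor}
1+G_zQ=(1+G_z^0q_\mu)(1+B),\qquad B=(1-\tilde Gq_\mu)(G_zQ-G_z^0q_\mu)=B_0+\cO(\rho)
\end{equation}
by~\eqref{eq:GG}. Thus $\|B^2\|\le C\rho$, and $\sum_k(-B)^k$ converges. The last assertion follows from~\eqref{eq:GG} and~\eqref{eq:freeze}, since $\partial_\xi Y=\cO(\eps)$.
\end{proof}

We write $\cR=(P_z+Q)^{-1}=(1+G_zQ)^{-1}G_z$. By the two lemmas, the bordered system
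\begin{equation}\label{eq:border}
(P_z+v^2)\bar u+2uv\bar v=F_1,\qquad(\mu-A)\bar v-f_u\bar u=F_2+\sum_j\alpha_j\phi_j',\qquad\langle\psi_j,\bar v\rangle=h_j
\end{equation}
has a unique bounded solution $(\bar u,\bar v,\alpha)$ for all bounded data. When $F_1=F_2=0$, we obtain $\alpha=\cM(\mu,z)h$, where
\begin{equation}\label{eq:M}
\cM_{ij}=\cN_{ij}+\Psi_i(f_u\cR\Xi_j),\qquad\Xi_j:=2uv\Phi_j,\qquad\|\cR\Xi_j\|\le C\|G_z\|\,\|\Xi_j\|_{L^1}\le\frac{C\eps}{|\Delta|}.
\end{equation}

\subsection{Proof of the existence result}

We write~\eqref{eq:tw} as $\cF=0$, where
\[
\cF(u,v,c,\sigma)=\Big(u-a+G(uv^2),\ -\sigma^2v''-\sigma cv'-f(u,v),\ \big(v(\xi_j)-\tfrac1{4b}\big)_j\Big)
\]
maps $L^\infty\times W^{2,\infty}\times\C^N$ to $L^\infty\times L^\infty\times\C^N$.

\begin{Proposition}\label{prop:pers}
Let $\rho=\eps+|r-r_0|+|s-s_0|$ be small, with $r=0$ or $|\arg r|\le\vartheta$. Then $\cF$ has a unique zero in a ball of fixed radius around $(u_0,v_0,c_0,1)$. This zero is $C\rho$-close, analytic in $r$ inside the sector, and real for real parameters. The derivative $(u',v')$ decays exponentially.
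\end{Proposition}

\begin{proof}
At $(u_0,v_0,c_0,1)$ we have $\cF=\cO(\rho)$. For the first component this follows from~\eqref{eq:sing}, \eqref{eq:approx} and~\eqref{eq:GG}, since $G$ maps $\cO(E)$ to $\cO(\eps)$. For the second it follows from~\eqref{eq:layer}, since $c_0-n_jc_*(\tilde u_0)=\cO(\eps(1+|\xi-\xi_j|))$. The third component vanishes. The map $\cF$ is analytic and uniformly bounded on a fixed ball. By the contraction principle, it suffices to bound the inverse of its derivative uniformly.

Linearize the first two components at any $\rho$-close tuple, and border them as before:
\begin{equation}\label{eq:lin}
\begin{gathered}
\bar u+G(v^2\bar u+2uv\bar v)+(\bar c\,\partial_cG+\bar\sigma\,\partial_\sigma G)(uv^2)=F_1,\\
-A\bar v-f_u\bar u-\bar c\sigma v'-\bar\sigma(2\sigma v''+cv')=F_2+\sum_j\alpha_j\phi_j',\qquad\langle\psi_j,\bar v\rangle=h_j.
\end{gathered}
\end{equation}
For given $(\bar c,\bar\sigma,h)$ and $F=(F_1,F_2)$, this is uniquely solvable by Lemmas~\ref{lem:fast} and~\ref{lem:slow}. Put $\mathcal E=\rho(|\bar c|+|\bar\sigma|+|h|)+\|F\|$.

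We have $\|\partial_cG\|_{L^1}\le C\eps$. By Cauchy's estimate in $\sigma$, the kernel $\partial_\sigma G$ is $\cO(\eps)$ in $L^\infty$, and it is bounded and Lipschitz in the parameters in $L^1$. Since $\partial_\sigma G=-G(\partial_\sigma P_0)G$ and $\cP^{-1}(\one g(W))=a-W$, it follows that
\[
(\partial_\sigma G)(uv^2)=-\cP^{-1}(2r_0W''+s_0W')+\cO(\rho)=-(1+G_0^0q_0)Y+\cO(\rho).
\]
The functions $Tv'$, $Tv''$ and $\Phi_j$ are $\cO(\rho+E)$, and $G$ maps such functions to $\cO(\rho)$. Eliminating $\bar v$ and using Lemma~\ref{lem:slow}, we get $\bar u=\bar\sigma Y+\cO(\mathcal E)$. By~\eqref{eq:ident}, \eqref{eq:fastexp} and Lemma~\ref{lem:sing}(ii),
\begin{equation}\label{eq:alpha}
\alpha_1=-\bar c+\bar\sigma Lm_{12}+\cO(\mathcal E),\qquad\alpha_2=-\bar c-\bar\sigma Lm_{21}+\cO(\mathcal E),
\end{equation}
where $\bar\sigma=0$ if $N=1$. Moreover, $\bar v(\xi_j)=\phi_j'(\xi_j)h_j+\cO(|\bar c|+|\bar\sigma|+\mathcal E)$.

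To invert the derivative of $\cF$, we must choose $(\bar c,\bar\sigma,h)$ so that $\alpha=0$ and the $\bar v(\xi_j)$ take prescribed values. Up to $\cO(\rho)$, this square linear system is block triangular. Its diagonal blocks are uniformly invertible, because $m_{12}+m_{21}\ge1/C$ and $|\phi_j'(\xi_j)|\ge1/C$. This proves everything but the decay.

The derivative $(u',v')$ solves~\eqref{eq:border} with $\mu=z=0$, $F=0$ and $\alpha=0$. For fixed parameters, that system remains invertible in the norm weighted by $\cosh(\kappa\xi)$, for small $\kappa>0$. By uniqueness of bounded solutions, $(u',v')$ lies in this weighted space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Apply the proposition with base point $(r,s)$. The limits of $(u,v)$ are steady states within $\cO(\eps)$ of those of the singular pattern, and hence equal to them. Clearly $u>0$. Since $f(u,v)>0$ for $v<0$, the function $v$ has no negative minimum. So $v\ge0$, and $v>0$ by uniqueness for its differential equation.
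\end{proof}

Nearby base points produce the same wave. Indeed, by Proposition~\ref{prop:sing}, the dilation that matches their edges takes one approximation $(u_0,v_0)$ close to the other, uniformly in $\eps$. So the uniqueness in Proposition~\ref{prop:pers} applies.

\section{Stability}\label{sec:stab}

\subsection{The eigenvalue problem and the dispersion relations}

Perturbations $e^{\lambda t+i\ell y}(\bar u,\bar v)(\xi)$ of the wave of Theorem~\ref{thm:exist} are governed by the operator $\cL(\ell)$ given by
\begin{equation}\label{eq:L}
\lambda-\cL(\ell)=\begin{pmatrix}P_z+v^2&2uv\\-f_u&\mu-A\end{pmatrix},\qquad\mu=\lambda+\ell^2,\qquad z=\lambda+D\ell^2.
\end{equation}
We work in $L^\infty$. The spectrum in $L^2$ is the same, since both are characterized by exponential dichotomies~\cite{San}. The wave is \emph{spectrally stable} if the spectrum of $\cL(\ell)$ lies in $\Re\lambda\le0$ for all $\ell\in\R$. It is \emph{strictly stable} if, for some $\kappa>0$, this spectrum lies in $\Re\lambda\le-\kappa\min\{\ell^2,1\}$ for all $\ell\in\R$.

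The following heuristic explains the scaling. Curvature damps a corrugated edge at rate $\ell^2$. The corrugation also changes the water uptake, and the resulting feedback is proportional to $(S^2+4D^2\ell^2)^{-1/2}$ by~\eqref{eq:kernel}. The weakening of this feedback competes with curvature when $\ell^2=p/S$ and $D=dS^{3/2}$, with $p,d$ of order one. We will prove that edge $j$ then has growth rate $\Lambda_j/S$ to leading order, where
\begin{equation}\label{eq:Lambda}
\Lambda_j(p,d)=-p+K_j\Big(\theta_j-\frac1{\sqrt{1+4d^2p}}\Big)
\end{equation}
and $K_j,\theta_j$ are as in~\eqref{eq:theta}. Define
\begin{equation}\label{eq:dstar}
t_j=2\sin\Big(\frac13\arcsin\theta_j\Big),\qquad d_j=\frac1{\sqrt{2K_jt_j^3}},\qquad d_*=\min_{1\le j\le N}d_j.
\end{equation}
Thus $t_j\in(0,1]$ solves $3t-t^3=2\theta_j$, and $t_1=1$.

For $d>0$, the quotient $\Lambda_1/p$ is strictly decreasing in $p$. It tends to $2K_1d^2-1$ as $p\to0$, and this limit has the sign of $d-d_1$. If $2K_2d^2\le1$, the maximum of $\Lambda_2$ over $p\ge0$ is $-K_2(1-\theta_2)<0$. Otherwise, with $t=(2K_2d^2)^{-1/3}$, the maximum is $K_2(\theta_2-\frac12(3t-t^3))$, attained at $p=\frac12K_2t(1-t^2)$. So $\max_p\Lambda_2$ has the sign of $d-d_2$. Finally,
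\begin{equation}\label{eq:mono}
\partial_d\Lambda_j=4K_j\,d\,p\,(1+4d^2p)^{-3/2}.
\end{equation}

\subsection{Main stability results}

\begin{Theorem}[One-dimensional stability]\label{thm:1d}
In the setting of Theorem~\ref{thm:exist}, there are $\delta,C_0>0$ such that the following hold for small $\eps$.
\begin{enumerate}[(i)]
\item For every $\ell\in\R$, the spectrum of $\cL(\ell)$ in $\Re\lambda\ge-\delta$ lies in the disc $|\lambda+\ell^2|\le C_0\eps$.
\item For $\ell=0$, this part of the spectrum consists of the simple eigenvalue $0$ and, for stripes and gaps, a simple eigenvalue $-\eps(m_{12}+m_{21})+\cO(\eps^2)<0$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[The two-dimensional stability boundary]\label{thm:main}
Fix $a,b,m$ and a type as in Proposition~\ref{prop:sing}(i), (ii) or (iii), and let $d_*$ be given by~\eqref{eq:dstar}. There is a function $D_*$ with
\[
D_*(S)=d_*S^{3/2}+\cO(S)\qquad(S\to\infty)
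\]
and the following property. For each compact $J\subset I$ there is $\eps_0>0$ such that, for all $S,D\ge0$ with $\eps<\eps_0$ and $(r,s)\in J$, the wave of Theorem~\ref{thm:exist} is spectrally stable if and only if $D\le D_*(S)$. It is strictly stable if $D<D_*(S)$.

Moreover, if $d=D/S^{3/2}$ and $p=S\ell^2$ remain bounded as $S\to\infty$, then the spectrum of $\cL(\ell)$ in $\Re\lambda\ge-\delta$ consists of $N$ eigenvalues, counted with multiplicity, which satisfy
\begin{equation}\label{eq:disp}
\lambda_j(\ell)=S^{-1}\Lambda_j(p,d)+\cO(S^{-3/2}),\qquad\lambda_1(0)=0,\qquad\tfrac12\lambda_1''(0)=2K_1d^2-1+\cO(S^{-1/2}).
\end{equation}
\end{Theorem}

Since $I$ is open and contains $(0,1)$, the theorem always covers a range $0\le D\le r_1S^2$ with $r_1>0$, which extends far beyond the threshold. When $I=\Gamma$, as for all fronts, it covers every $D\ge0$.

\begin{Proposition}[Which edge fails first]\label{prop:edge}
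For all gaps, and for stripes with $a$ close to $\uM$, we have $d_1<d_2$. For every $b,m>0$, the stripes with $a$ close to the upper end of the range in Proposition~\ref{prop:sing}(ii) have $d_2<d_1$.
\end{Proposition}

In the last case, for $d_2<d<d_1$ and large $S$, the stripe is unstable although $\lambda_1''(0)<0$. To leading order, the instability sets in at $\ell^2=K_2t_2(1-t_2^2)/(2S)$.

\begin{proof}
In terms of $w=\sqrt{1-\uF/u}$,
\[
K=\frac{\sqrt m}{8\sqrt2\,b^2}\,k(w),\qquad k(w)=\frac{(3-w)(1+w)^{3/2}}{w(1-w)^{1/2}}.
\]
We have $c_*(u_1)+c_*(u_2)=0$ and $c_*(25bm/4)=-c_*(\uF)$. So one edge has $w<\frac13$ and the other has $\frac13<w<\frac35$. On $(0,\frac35]$ we have $(\log k)''\ge w^{-2}-\frac32-\frac14>0$, and $k(\frac35)=\frac{64}5<\frac{32\sqrt2}3=k(\frac13)$. By convexity, the edge with less water has the larger $K$. For gaps this gives $K_1>K_2>K_2t_2^3$, and for stripes it gives $K_2>K_1$.

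As $a\downarrow\uM$, we have $\theta_2\to0$ and $K_2/K_1\to1$, so $d_1<d_2$. At the upper end of the range there are two possibilities. Either $u_2\to\uF$, so that $K_2\to\infty$ while $\theta_2$ stays away from zero, or $\theta_2\to1$ while $K_2/K_1$ tends to a limit greater than $1$. In both cases $K_2t_2^3>K_1$ eventually.
\end{proof}

\section{Proof of the stability theorems}\label{sec:proof}

\subsection{Reduction to the edges}\label{sec:red}

\begin{Lemma}\label{lem:M}
Consider a wave from Proposition~\ref{prop:pers}, and put $M(z)=-\eps^{-1}\cM(0,z)$. For $\Re\mu\ge-\delta$, $|\mu|\le R$ and $z\in Z$,
\begin{gather}
\partial_\mu\cM=\mathrm{Id}+\cO(\rho),\qquad\cM(\mu,z)=\mu(\mathrm{Id}+\cO(\rho))-\eps M(z),\label{eq:M1}\\
M(z)=\operatorname{diag}(\tau_j)+\cO(\rho+|\Delta|^{-1}),\qquad\tau_j:=-\eps^{-1}\langle\psi_j,f_uu'\rangle=\cO(1).\label{eq:M2}
\end{gather}
The matrix $M(0)$ is singular, and for $N=2$
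\begin{equation}\label{eq:M3}
M(0)=\begin{pmatrix}-m_{12}&m_{12}\\m_{21}&-m_{21}\end{pmatrix}+\cO(\rho).
\end{equation}
\end{Lemma}

\begin{proof}
By~\eqref{eq:fastexp} and~\eqref{eq:M}, $\cM=\mu\,\mathrm{Id}+\cO(\rho)$ on $\cD\times Z$. Cauchy's estimate gives~\eqref{eq:M1}.

The translation mode $(u',v')$ solves~\eqref{eq:border} with $\mu=z=0$, $F=0$, $\alpha=0$ and $h^0_j=\langle\psi_j,v'\rangle=1+\cO(\rho)$. Hence $M(0)h^0=0$, and $\cN h^0=\Psi(f_uu')$ at $\mu=0$. Since $u=a-G(uv^2)$, we have $\|u'\|\le C\eps$ by~\eqref{eq:G}. The off-diagonal entries of $\cN$ are exponentially small, so $\cN_{jj}=-\eps\tau_j+\cO(\eps\rho)$ at $\mu=0$. With~\eqref{eq:M}, this gives~\eqref{eq:M2}.

For~\eqref{eq:M3} we use dilation. The differential equations in~\eqref{eq:tw} are preserved when $(u,v)(\xi)$ is replaced by $(u,v)(t\xi)$ and $\sigma$ by $\sigma/t$. So $(\bar u,\bar v,\bar c,\bar\sigma)=(\xi u',\xi v',0,-\sigma)$ is a bounded solution of~\eqref{eq:lin} with $F=0$, $\alpha=0$ and $\eps h=(0,-L)^T+\cO(\rho)$. Split it into a solution with $\bar\sigma=0$ and a solution with $h=0$. The first has $\alpha=-\eps M(0)h$, and~\eqref{eq:alpha} applies to the second. Since $M(0)$ is bounded, we obtain
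\[
0=M(0)\begin{pmatrix}0\\L\end{pmatrix}-\begin{pmatrix}Lm_{12}\\-Lm_{21}\end{pmatrix}+\cO(\rho).
\]
This determines the second column of $M(0)$. The first follows from $M(0)h^0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1d}]
Here the base point is $(r,s)$, all parameters are real, and $\rho=\cO(\eps)$. Let $\Re\lambda\ge-\delta$, so that $\Re\mu,\Re z\ge-\delta$. The argument for~\eqref{eq:dom} gives $\|(P_z+v^2)^{-1}\|\le2$. For large $|\mu|$ we also have $\|(\mu-A)^{-1}\|\le C/|\mu|$. We fix $R$ so large that these bounds make~\eqref{eq:L} invertible for $|\mu|\ge R$.

If $|\mu|\le R$, then $(\mu,z)\in\cD\times Z$, because $\Im z=\Im\mu$. System~\eqref{eq:border} is then an invertible bordering of $\lambda-\cL(\ell)$, with borders independent of $\lambda$. By the Schur complement formula, $\lambda$ lies in the spectrum exactly when
\begin{equation}\label{eq:det}
\det\cM(\lambda+\ell^2,\lambda+D\ell^2)=0,
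\end{equation}
and the order of a zero equals the algebraic multiplicity of the eigenvalue~\cite{SZ}. Since $M$ is bounded,~\eqref{eq:M1} proves (i).

For $\ell=0$, put $\lambda=\eps\Lambda$ with $\Lambda$ bounded. Cauchy's estimate gives $M(\lambda)=M(0)+\cO(\eps)$, so~\eqref{eq:det} reads $\det(\Lambda-M(0)+\cO(\eps))=0$. By~\eqref{eq:M3} and Rouch\'e's theorem, there is one simple zero within $\cO(\eps)$ of $0$. For $N=2$ there is one more, within $\cO(\eps)$ of $-m_{12}-m_{21}$. There are no others. The first zero is exactly $0$, since $M(0)$ is singular, and the second is real by conjugation symmetry.
\end{proof}

\subsection{The region $D\gg S^{3/2}$}

Note that $\eps^3D^2=r^2/\eps$. This number equals $D^2/S^3$ if $D\le S^2$, and $1/\eps$ otherwise.

\begin{Proposition}\label{prop:unst}
In the setting of Theorem~\ref{thm:exist}, there is $\bar d\ge1$ such that the wave is unstable whenever $\eps$ is small and $\eps^3D^2\ge\bar d^2$.
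\end{Proposition}

\begin{proof}
We use the base point $(r,s)$ and note that $r\ge\eps^{1/2}$. The water equations give $\|u''\|+\|u_0''\|\le C\eps^2/r\le C\eps^{3/2}$. Since $\|u-u_0\|\le C\eps$, the inequality $\|w'\|^2\le4\|w\|\|w''\|$ gives $\|u'-u_0'\|\le C\eps^{5/4}$. Hence
\[
u'(\xi)=\eps W'(X_N)+\cO\big(\eps^{5/4}(1+|\xi-\xi_N|)\big).
\]
By~\eqref{eq:ident} and Lemma~\ref{lem:sing}(iii),
\[
\tau_N=n_Nc_*'(u_N)W'(X_N)+\cO(\eps^{1/4})\ge3\bar p
\]
for a constant $\bar p>0$ depending only on $J$.

Take $\ell^2=\eps\bar p$ and $\lambda=\eps\Lambda$ with $\Lambda$ bounded. Then $z=\eps\Lambda+r\bar p/\eps$, so $|\Delta|\ge\bar d/C$ by~\eqref{eq:G}. Lemma~\ref{lem:M} gives
\[
\eps^{-1}\cM=\operatorname{diag}(\Lambda+\bar p-\tau_j)+\cO(\eps+1/\bar d).
\]
For large $\bar d$ and small $\eps$, Rouch\'e's theorem yields a zero of the determinant within $\bar p$ of $\tau_N-\bar p$. It has positive real part.
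\end{proof}

\subsection{The region $D=\cO(S^{3/2})$}\label{sec:crit}

From now on $(0,1)\in I$, and we take $\bar d>2d_*$. In the remaining region $\eps=1/S$, $s=1$ and $r=d\eps^{1/2}$ with $0\le d\le\bar d$. We also admit complex $d$ with $|d|\le\bar d$ and $|\arg d|\le\vartheta$. We use the base point $(0,1)$, so that $\rho=\cO(\eps^{1/2})$. The wave and the matrix $\cM$ are analytic in $d$ inside this sector.

Because $z$ contains the term $D\ell^2$, we need $\partial_z\cM$ with an error much smaller than $1/D$. The next lemma provides this.

\begin{Lemma}\label{lem:crit}
There is $\kappa_0>0$ such that, uniformly for these $d$ and $(\mu,z)\in\cD\times Z$,
\[
\cM_{12}=\cO\big(e^{-\kappa_0L/\sqrt\eps}\big),\qquad\partial_z\cM_{jj}=-\frac{2\eps rK_j}{(1+4rz)^{3/2}}+\cO(\eps^2).
\]
\end{Lemma}

\begin{proof}
By~\eqref{eq:kernel}, $\eps\Re\nu_+\ge\eps/(C|r|)\ge2\kappa$, where $\kappa=\kappa_0\eps^{1/2}$ and $\kappa_0$ is small. Hence
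\[
e^{\kappa\xi}|G_z(\xi)|\le C\eps e^{-\kappa|\xi|}.
\]
Use the weight $\omega=e^{\kappa(\xi-\xi_j)}$. In this norm $G_z$ has size $\cO(\eps/\kappa)=\cO(\eps^{1/2})$. So do $G_z^0$ and $\tilde G$, whose kernels are $\cO(\eps)$ and vanish uphill of the source, as $r_0=0$. Thus $G_zQ$ and the operator $B$ in~\eqref{eq:factor} are $\cO(\eps^{1/2})$ in the weighted norm. The series in the proof of Lemma~\ref{lem:slow} therefore converge in both norms, to the same inverse. Using $\cR=G_z-G_zQ\cR$ and $\|G_z\Xi_j\|_\omega\le C\eps$, we obtain
\begin{equation}\label{eq:R}
\|\cR\|_\omega\le C\eps^{1/2},\qquad\|\cR-G_z\|_\omega\le C\eps,\qquad\|\cR\Xi_j\|_\omega\le C\eps,\qquad\|(\cR-G_z)\Xi_j\|_\omega\le C\eps^{3/2}.
\end{equation}
For $j=2$ we have $\omega(\xi_1)=e^{\kappa L/\eps}$. The bound on $\cM_{12}$ now follows from~\eqref{eq:fastbound}, \eqref{eq:fastexp} and~\eqref{eq:M}.

Only $\cR$ depends on $z$ in~\eqref{eq:M}, and $\partial_z\cR=-\cR^2$. By~\eqref{eq:R},
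\[
\cR^2\Xi_j-G_z^2\Xi_j=(\cR-G_z)\cR\Xi_j+G_z(\cR-G_z)\Xi_j=\cO(\eps^2)
\]
in the weighted norm. Hence $\partial_z\cM_{jj}=-\Psi_j(f_uG_z^2\Xi_j)+\cO(\eps^2)$. Since $\partial_z\nu_\pm=1/\Delta$ and $|\hat r\nu_\pm|\le C|\Delta|$, the kernel of $G_z^2$ is
\[
-\partial_zG_z(\xi)=\Big(\frac{2\hat r}{\Delta^2}+\frac{\eps|\xi|}\Delta\Big)G_z(\xi)=\frac{2\eps\hat r}{\Delta^3}+\cO(\eps^2|\xi|).
\]
Both $\Xi_j$ and $\Psi_j$ are exponentially localized at $\xi_j$, so
\[
\partial_z\cM_{jj}=-\frac{2\eps\hat r}{\Delta^3}\,\Psi_j(f_u)\int_\R\Xi_j+\cO(\eps^2).
\]
By~\eqref{eq:ident} and~\eqref{eq:fastexp}, $\Psi_j(f_u)\int\Xi_j=K_j+\cO(\rho)$. Finally, $\hat r=r(1+\cO(\rho))$, $\Delta^2=(1+4rz)(1+\cO(\rho))$ and $r\rho=\cO(\eps)$.
\end{proof}

We can now prove~\eqref{eq:disp}. Put $\lambda=\eps\Lambda$ and $\ell^2=\eps p$, with $\Lambda\in\C$ and $p\ge0$ bounded. Then
\[
\mu=\eps(\Lambda+p),\qquad z=\eps\Lambda+d\eps^{-1/2}p,\qquad rz=d^2p+\cO(\eps^{3/2}).
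\]
Let $e_j(\Lambda,p,d)=\eps^{-1}\cM_{jj}(\mu,z)$. Lemmas~\ref{lem:sing}(i) and~\ref{lem:M} give $M_{jj}(0)=-K_j(1-\theta_j)+\cO(\eps^{1/2})$. We integrate the formula of Lemma~\ref{lem:crit} from $0$ to $z$, which produces an error $\cO(\eps^2|z|)=\cO(\eps^{3/2})$, and use~\eqref{eq:M1}. Together with the chain rule, this gives
\begin{equation}\label{eq:e}
e_j=\Lambda-\Lambda_j(p,d)+\cO(\eps^{1/2}),\qquad\partial_\Lambda e_j=1+\cO(\eps^{1/2}),\qquad\partial_pe_j=-\partial_p\Lambda_j+\cO(\eps^{1/2}).
\end{equation}

Equation~\eqref{eq:det} is $e_1=0$ for $N=1$, and $e_1e_2=\eps^{-2}\cM_{12}\cM_{21}$ for $N=2$. The last right-hand side is exponentially small. So are its derivatives in $\Lambda$ and $p$, by Cauchy's estimates in $\mu$ and $z$. Apply Rouch\'e's theorem on the union of the discs $|\Lambda-\Lambda_j|\le C\eps^{1/2}$, with $C$ large. There are exactly $N$ zeros, and they can be labeled so that
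\begin{equation}\label{eq:roots}
\hat\Lambda_j(p,d)=\Lambda_j(p,d)+\cO(\eps^{1/2}).
\end{equation}
Wherever $\Lambda_1$ and $\Lambda_2$ stay a fixed distance apart, these zeros are simple. They are then analytic in $d$, smooth in $p$, and real for real $d$.

Choose $p_0>0$ so small that, for $p\le p_0$ and all admitted $d$,
\begin{equation}\label{eq:p0}
|\Lambda_1|\le\tfrac13m_{21},\qquad\Re\Lambda_2\le-\tfrac23m_{21}.
\end{equation}
For $N=1$, take $p_0=1$. On $[0,p_0]$, implicit differentiation and~\eqref{eq:e} give $\partial_p\hat\Lambda_1=\partial_p\Lambda_1+\cO(\eps^{1/2})$. Also $\hat\Lambda_1(0,d)=0$ exactly, because $M(0)$ is singular. Therefore
\begin{equation}\label{eq:long}
\frac{\hat\Lambda_1(p,d)}p=\frac{\Lambda_1(p,d)}p+\cO(\eps^{1/2}),\qquad0<p\le p_0.
\end{equation}
Since $\bar d$ may be taken arbitrarily large,~\eqref{eq:roots} and~\eqref{eq:long} prove~\eqref{eq:disp}.

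\subsection{Proof of Theorem~\ref{thm:main}}

By Proposition~\ref{prop:unst}, only $0\le d\le\bar d$ remains. Fix $p_1>\max\{2C_0,p_0,K_N\}$. For $p\ge p_1$, Theorem~\ref{thm:1d}(i) puts the spectrum in $\Re\lambda\le-\min\{\delta,\ell^2/2\}$. So stability is decided by the zeros $\hat\Lambda_j$ with $p\le p_1$.

We first treat $d$ near $d_*$. Since $d_*\le d_1$, there is $\kappa_1>0$ with $\Lambda_1(p,d_*)\le-4\kappa_1$ on $[p_0,p_1]$. Let
\[
\Pi=\{p\in[p_0,p_1]:\Lambda_2(p,d_*)\ge-2\kappa_1\},
\]
which may be empty. Choose $\eta>0$ so small that the complex disc $|d-d_*|\le2\eta$ lies inside the admitted sector, and that $|\Lambda_j(p,d)-\Lambda_j(p,d_*)|\le\kappa_1/2$ on this disc for $p\le p_1$. For $p\in\Pi$, the two branches are then at least $\kappa_1$ apart. By~\eqref{eq:roots} and~\eqref{eq:p0}, all zeros have real part below a negative constant, except possibly $\hat\Lambda_1$ on $[0,p_0]$ and $\hat\Lambda_2$ on $\Pi$. For real $d$ with $|d-d_*|\le\eta$, these exceptional zeros are real, and we define
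\[
\Theta(d)=\max\Big\{\sup_{0<p\le p_0}\frac{\hat\Lambda_1(p,d)}p,\ \sup_{p\in\Pi}\hat\Lambda_2(p,d)\Big\}.
\]
The wave is spectrally stable if and only if $\Theta(d)\le0$, and it is strictly stable if $\Theta(d)<0$.

Each function under these suprema is analytic on the disc $|d-d_*|<2\eta$, and the errors in~\eqref{eq:roots} and~\eqref{eq:long} are uniform there. By Cauchy's estimate, the $d$-derivatives of the errors are $\cO(\eps^{1/2})$ for $|d-d_*|\le\eta$. By~\eqref{eq:mono}, the $d$-derivatives of all these functions therefore lie between two positive constants. The same holds for the difference quotients of $\Theta$.

If $\hat\Lambda_j$ is replaced by $\Lambda_j$ in the definition of $\Theta$, the value at $d_*$ is zero. Indeed, both suprema are then nonpositive. The first vanishes if $d_*=d_1$. The second vanishes if $d_*=d_2$, since the maximizer of $\Lambda_2$ lies in $\Pi$ by the choice of $p_0$ and $p_1$. Hence $\Theta(d_*)=\cO(\eps^{1/2})$. It follows that $\Theta$ has exactly one zero $d_\eps=d_*+\cO(\eps^{1/2})$, and that $\Theta(d)$ has the sign of $d-d_\eps$.

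For $0\le d\le d_*-\eta$, both $\Lambda_1/p$ and $\Lambda_2$ are bounded above by a negative constant. By~\eqref{eq:roots} and~\eqref{eq:long}, the wave is strictly stable. For $d_*+\eta\le d\le\bar d$, there are fixed $j$ and $p$ with $\Lambda_j(p,d)\ge\Lambda_j(p,d_*+\eta)>0$. By~\eqref{eq:roots}, the wave is unstable.

The number $d_\eps$ is defined for all $S=1/\eps$ above some $S_0$, and does not depend on $J$. We put $D_*(S)=d_{1/S}S^{3/2}$ for $S\ge S_0$, and $D_*(S)=0$ otherwise. If $S<S_0$ and $\eps$ is small, then $D=\eps^{-2}$ and Proposition~\ref{prop:unst} gives instability. This completes the proof.\qed

\section{Discussion}\label{sec:disc}

The stability found in~\cite{BCD} at $D=0$ survives a large amount of water diffusion. For the stripe with $(a,b,m)=(1.2,0.5,0.45)$ simulated there,~\eqref{eq:dstar} gives $d_*=d_1\approx0.40$. On the other hand, $D/S^2=\cO(S^{-1/2})$ at the threshold. Stability is therefore lost while the speed, width and profile of the pattern still agree, to leading order, with those of the purely advective model. The changes in profile that occur at $D\sim S^2$ affect only waves which are already unstable in two dimensions.

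Our results have three limitations. First, like the theorems of~\cite{BCD}, they exclude patterns whose water level reaches the fold $\uF$. For $b\le2/3$, the constant $d_*$ tends to zero as the stripes approach the fold at $a/m=25b/4$. This suggests a smaller exponent there, which we have not established. Second, we treat single stripes, gaps and fronts, and not periodic trains. Third, the results are spectral. Nonlinear stability of planar fronts is known under analogous spectral hypotheses for reaction-diffusion systems without differential advection~\cite{dRvW}, but we have not carried out that step for~\eqref{eq:model}.

\end{document}
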